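\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RV}{\mathrm{RV}_\infty}
\newcommand{\ind}{\mathbf{1}}

\begin{document}
\title[Sublinear FDEs with State-Dependent Noise]{Growth Rates and Critical Noise Levels for Sublinear Functional and Volterra Equations with State-Dependent Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper classifies the growth of scalar functional and Volterra equations with a sublinear, regularly varying drift and state-dependent Brownian or one-sided stable noise. We give a necessary and sufficient condition for the deterministic growth rate to survive, and find the limit law which replaces it under Brownian noise of critical size. The main result gives the exact almost sure growth exponents of the running maximum, the lower envelope and the typical value of the solution when the memory has a power-law or lighter tail. Without noise, only the total mass of the delay measure affects the growth rate. With noise this principle fails. If the drift has index $\beta$ and the measure has tail index $\alpha<\beta/(1-\beta)$, then the Brownian variance needed to stop growth is multiplied by exactly $1+1/\alpha$, and new exponents appear which depend on both the noise and the memory.
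\end{abstract}
\maketitle

\section{Introduction}
We consider the long-run growth of nonnegative solutions of
\begin{align}\label{sfde}
dX(t)&=\Big(\int_{[0,\tau]}\mu_1(ds)f(X(t-s))+\int_{[0,t]}\mu_2(ds)f(X(t-s))\Big)\,dt\\
&\qquad+g(X(t-))\,dZ(t),\quad t>0;\qquad X(t)=\psi(t),\quad t\in[-\tau,0].\nonumber
\end{align}
Here $\mu_1,\mu_2$ are finite measures of combined mass $M$, $f$ is positive and sublinear, and $Z$ is a Brownian motion or a stable process. For $g\equiv0$, Appleby and Patterson \cite{AP1} showed under mild conditions that
\begin{equation}\label{rate}
\lim_{t\to\infty}\frac{F(X(t))}{Mt}=1,\qquad\text{where } F(x)=\int_1^x\frac{du}{f(u)}.
\end{equation}
Thus the solution grows like that of $y'=Mf(y)$, however the mass $M$ is distributed.

Their motivation came from vintage capital models subject to shocks. They asked how large the shocks must be to alter the growth rate, and put forward state-dependent Brownian and stable forcing as a further goal. Their later papers refine the deterministic rate \cite{AP2}, admit measures of infinite mass \cite{AP3}, and treat additive noise \cite{AP4}, which they describe as a first step towards the state-dependent case. To our knowledge that case has remained open.

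We treat it here for regularly varying $f$ and $g$, where $f$ has index $\beta\in(0,1)$. The drift is compared with the noise through one number $p\in[0,\infty]$. For a noise term $\sigma(X)\,dB$ it is
\[
p=\lim_{x\to\infty}\frac{2Mxf(x)}{\sigma(x)^2}.
\]
The Brownian problem without memory is classical. Deterministic approximation of solutions was studied by Keller, K\"ersting and R\"osler \cite{KKR}. The value $p=1$ separates transience from recurrence, by Feller's test or, in discrete time, by the criteria of Lamperti \cite{Lam} and Kersting \cite{Ker}. Gamma limit laws for discrete growth models were obtained by Klebaner \cite{Kle}. For the self-similar equation with stable noise and no memory, Berestycki, D\"oring, Mytnik and Zambotti \cite{BDMZ} found the two thresholds which in our notation are $p=1$ and $p=\beta$.

Our first results show that part of this picture holds for \emph{every} finite measure. In particular, we characterise the noise terms which preserve \eqref{rate}. Our main results show that the rest of it does not. Suppose that the delay measure has a density which decays like $t^{-1-\alpha}$. Then, almost surely, $X(t)\to\infty$ if $p>p_c$ and $\liminf_{t\to\infty} X(t)<\infty$ if $p<p_c$, where
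\begin{equation}\label{pc}
p_c=\begin{cases}\alpha/(1+\alpha), & \alpha<\beta/(1-\beta),\\ 1, & \alpha>\beta/(1-\beta).\end{cases}
\end{equation}
Moreover, for $p_c<p<\beta$ the solution tends to infinity at a rate which belongs neither to the deterministic equation nor to the stochastic equation without memory. We determine these rates exactly on the logarithmic scale.

The mechanism is that rare large excursions leave behind a slowly fading drift. This drift keeps the solution above a rising floor, from which further large excursions are easier. The lower bounds follow this feedback, using a functional of Lyapunov--Krasovskii type. The upper bounds use a fractional moment of a discrete majorant of the solution, observed at state-dependent times. Related ideas occur in linear problems. Noise-dependent decay exponents for linear It\^o--Volterra equations were found by Appleby \cite{App}. For random copolymers, the factor $1+\alpha$ arises from the rare-stretch argument of Bodineau and Giacomin \cite{BG}, and fractional moments were used by Toninelli \cite{Ton}. We use no results from these works.

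Section~\ref{prelim} sets out the hypotheses. Section~\ref{general} contains the results for arbitrary finite measures, Section~\ref{power} those for power-law memory, and Section~\ref{examples} two examples. The proofs are postponed to Sections~\ref{lower}--\ref{ratesproofs}.

\section{Mathematical Preliminaries and Discussion of Hypotheses}\label{prelim}
Let $\R^+=[0,\infty)$, and let $|E|$ be the Lebesgue measure of $E\subset\R$. We write $u\in\RV(\varrho)$ if $u$ is measurable, eventually positive, and $u(xy)/u(x)\to y^\varrho$ as $x\to\infty$ for each $y>0$. We use Potter's bounds, Karamata's theorem and the following facts without comment \cite[Sections 1.5 and 1.8]{BGT}. The convergence above is locally uniform on $(0,\infty)$, and is uniform on bounded subsets of $\R^+$ if $\varrho>0$ and $u$ is locally bounded. We have $u(x)=x^{\varrho+o(1)}$. Finally, $u\sim\varphi$ for a smooth $\varphi$ with $\varphi\geq u$ eventually and $x\varphi'(x)/\varphi(x)\to\varrho$.

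Fix $a\in(1,2]$. The noise $Z$ is a L\'evy process, relative to a filtration $(\F_t)$ satisfying the usual conditions, with
\[
\E e^{-\lambda Z(t)}=e^{t\lambda^a},\qquad\lambda\geq0.
\]
If $a=2$ then $Z=\sqrt2B$, with $B$ a standard Brownian motion. If $a<2$ then $Z$ is centred and stable, with L\'evy measure $y^{-1-a}dy/\Gamma(-a)$ on $(0,\infty)$. The following hypotheses are in force throughout.
\begin{enumerate}[(H1)]
\item $\mu_1$ and $\mu_2$ are nonnegative Borel measures on $[0,\tau]$ and $\R^+$, the measure $\mu=\mu_1+\mu_2$ has mass $M\in(0,\infty)$, and $\psi\in C([-\tau,0];\R^+)$.
\item $f\in C(\R^+;(0,\infty))\cap\RV(\beta)$, where $0<\beta<1$.
\item $g\in C(\R^+;\R^+)\cap\RV(\gamma)$, where $\gamma<1$, $g(0)=0$, and
\[
K(x):=\frac{g(x)^a}{Mx^{a-1}f(x)}\to\kappa\in[0,\infty]\quad\text{as }x\to\infty.
\]
\end{enumerate}
A \emph{solution} is a nonnegative, adapted, c\`adl\`ag process obeying \eqref{sfde} for all $t\geq0$. If $f$ and $g$ are locally Lipschitz, then there is exactly one. Indeed the coefficients grow at most linearly, and $X$ cannot become negative because the drift and the jumps are nonnegative and $g(0)=0$. Our results apply to every solution, and require no monotonicity or smoothness of $f$ or $g$. We put $X^*(t)=\sup_{0\leq s\leq t}X(s)$.

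The function $G(r)=\Gamma(r+a-1)/\Gamma(r)$ increases from $0$ to $\infty$ on $(0,\infty)$. We define $p\in[0,\infty]$ by
\begin{equation}\label{defp}
G(p)=1/\kappa.
\end{equation}
Thus small $p$ means strong noise, and $p=1/\kappa$ in the Brownian case. The deterministic growth exponent is
\[
\rho_0=\frac1{1-\beta},
\]
since $F^{-1}\in\RV(\rho_0)$. We say that $u(t)\to\rho$ \emph{in density} if, for every $\epsilon>0$, $|\{t\leq T:|u(t)-\rho|>\epsilon\}|=o(T)$ as $T\to\infty$.

The generator of $Z$ is $\LL\phi=\phi''$ if $a=2$, and
\[
\LL\phi(x)=\frac1{\Gamma(2-a)}\int_0^\infty\phi''(x+y)y^{1-a}\,dy\quad\text{if }a<2.
\]
In both cases $\LL e^{-\lambda x}=\lambda^ae^{-\lambda x}$, and a Beta integral gives, for $r>0$,
\begin{equation}\label{Lpower}
\LL\phi(x)=-G(r)(x_0+x)^{1-a}\phi'(x)\quad\text{when }\phi'(x)=(x_0+x)^{-r}.
\end{equation}
For predictable $\Phi$ and $0<m<a$ we have the standard inequalities
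\begin{align}
\Prob\Big(\sup_t\Big|\int_0^t\Phi\,dZ\Big|>\lambda\Big)&\leq C\lambda^{-a}\,\E\int_0^\infty|\Phi|^a\,dt,\label{weak}\\
\E\sup_t\Big|\int_0^t\Phi\,dZ\Big|^m&\leq C_m\,\E\Big(\int_0^\infty|\Phi|^a\,dt\Big)^{m/a}.\label{strong}
\end{align}
The first follows from Doob's inequality, after splitting the jumps of the integral at size $\lambda$. The second follows from the first on stopping when $\int|\Phi|^a$ reaches $\lambda^a$ and integrating in $\lambda$. By \eqref{strong} and linear growth, $\E X^*(t)^m<\infty$. Hence the local martingales produced by It\^o's formula for Lipschitz functions of $X$ are martingales.

\section{General Results}\label{general}
In this section $\mu$ is an arbitrary finite measure. We begin with the size of noise which leaves the deterministic rate intact.

\begin{theorem}\label{T1}
Suppose that
\begin{equation}\label{test}
\begin{aligned}
&\int^\infty K(x)\,\frac{dx}x<\infty &&\text{if }a<2,\\
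&\int^\infty e^{-\epsilon/K(x)}\,\frac{dx}x<\infty\ \text{ for every }\epsilon>0 &&\text{if }a=2.
\end{aligned}
\end{equation}
Then \eqref{rate} holds almost surely; equivalently, $X(t)\sim F^{-1}(Mt)$. If \eqref{test} fails, then \eqref{rate} has probability zero.
\end{theorem}

For larger Brownian noise the limit in \eqref{rate} becomes random, and then collapses.

\begin{theorem}\label{T2}
Let $a=2$ and $\kappa<\infty$. Then $F(X(t))/Mt$ converges in distribution as $t\to\infty$. The limit is $1$ if $\kappa=0$, and $0$ if $\kappa\geq1/\beta$. If $0<\kappa<1/\beta$, it is the gamma law with shape $(1-\beta\kappa)/(\kappa(1-\beta))$ and scale $\kappa(1-\beta)$.
\end{theorem}

The deterministic exponent is more robust than the deterministic rate.

\begin{theorem}\label{T3}
\begin{enumerate}[(a)]
\item If $p>1$, then $\log X(t)/\log t\to\rho_0$ almost surely.
\item If $p>\beta$, then almost surely $\log(1+X(t))/\log t\to\rho_0$ in density.
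\end{enumerate}
\end{theorem}

So far $\mu$ has entered only through $M$. The next section shows that this ceases to be true below the two thresholds in Theorem~\ref{T3}.

\section{Results with Power-Law Memory}\label{power}
For $0<\alpha<\infty$, we say that $\mu$ has \emph{tail index} $\alpha$ if, on some half-line, it has a density $k$ with
\[
\lim_{t\to\infty}\frac{\log k(t)}{\log t}=-1-\alpha.
\]
We say that it has tail index $\infty$ if all its moments are finite, and then read $\alpha/(1+\alpha)$ as $1$. This case includes all bounded delays and all exponentially fading memories. Define
\begin{equation}\label{rhos}
q=\min(p,\beta),\qquad \rho_-=\frac{(1+\alpha-\alpha/q)^+}{1-\beta},\qquad \rho_+=\frac{1+(\beta-q)\rho_-}{1-q},
\end{equation}
with $\rho_-=0$ if $q=0$ or $\alpha=\infty$. Then $\rho_-<\rho_+\leq\rho_0$, and $\rho_+=\rho_0$ when $p\geq\beta$. Also $\rho_->0$ exactly when $q>\alpha/(1+\alpha)$. Substitution shows that
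\begin{equation}\label{identity}
(\rho_+-1-\alpha)^+=\beta\rho_-.
\end{equation}

\begin{theorem}\label{T4}
Let $\mu$ have tail index $\alpha\in(0,\infty]$. The following hold almost surely.
\begin{enumerate}[(a)]
\item For every $p\in[0,\infty]$, $\displaystyle\lim_{t\to\infty}\frac{\log X^*(t)}{\log t}=\rho_+$.
\item If $p<1$, then $\displaystyle\liminf_{t\to\infty}\frac{\log(1+X(t))}{\log t}=\rho_-$.
\item If $p<\beta$, then $\displaystyle\frac{\log(1+X(t))}{\log t}\to\rho_-$ in density.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T5}
Let $\mu$ have tail index $\alpha\in(0,\infty]$, with $\alpha\neq\beta/(1-\beta)$, and define $p_c$ by \eqref{pc}. If $p>p_c$, then $X(t)\to\infty$ almost surely. If $p<p_c$, then almost surely
\[
\liminf_{t\to\infty}X(t)<\infty=\limsup_{t\to\infty}X(t).
\]
\end{theorem}

For Brownian noise, the critical value of $\kappa$ is therefore $1+1/\alpha$ for long memory and $1$ for short memory. It jumps from $1/\beta$ to $1$ as $\alpha$ increases through $\beta/(1-\beta)$.

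The following heuristic explains \eqref{rhos} when $p<\beta$. Suppose that the solution is held above a level $\ell$. In time $t$ it makes about $t/\ell^{1-\beta}$ excursions, each of which reaches height $H$ with probability about $(\ell/H)^{1-p}$. So the highest obeys $H^{1-p}\approx t\ell^{\beta-p}$. This excursion leaves behind a drift of order $Ht^{-1-\alpha}$, which sustains the level given by $\ell^\beta\approx Ht^{-1-\alpha}$. These two relations give $\ell=t^{\rho_-}$ and $H=t^{\rho_+}$.

We do not decide recurrence at $p=p_c$, or when $\alpha=\beta/(1-\beta)$ and $\beta\leq p\leq1$. Nor do we find the lower exponent at $p=1$ or the typical exponent at $p=\beta$. Negative jumps and delays in the noise coefficient are outside our scope.

\section{Examples}\label{examples}
\begin{example}
Consider
\[
dX(t)=\Big(\int_0^tk(t-s)(1+X(s))^{2/3}\,ds\Big)\,dt+\frac{\sigma X(t)}{(1+X(t))^{1/6}}\,dB(t),
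\]
with $k(t)=e^{-t}$ or $k(t)=(1+t)^{-2}$. Both kernels have mass one, so for $\sigma=0$ both give $X(t)\sim(t/3)^3$. Here $p=2/\sigma^2$. Theorems~\ref{T3} and \ref{T4} give the following exponents for the lower envelope, the typical value and the running maximum, in that order.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
 & k(t)=e^{-t} & k(t)=(1+t)^{-2}\\ \hline
\sigma^2<2 & 3,\ 3,\ 3 & 3,\ 3,\ 3\\
2<\sigma^2<3 & 0,\ 3,\ 3 & \frac32,\ 3,\ 3\\
3<\sigma^2<4 & 0,\ 0,\ \frac{\sigma^2}{\sigma^2-2} & 6-\frac32\sigma^2,\ 6-\frac32\sigma^2,\ 6-\sigma^2\\
\sigma^2>4 & 0,\ 0,\ \frac{\sigma^2}{\sigma^2-2} & 0,\ 0,\ \frac{\sigma^2}{\sigma^2-2}
\end{array}
\]
Growth to infinity stops at $\sigma^2=2$ for the first kernel, and at $\sigma^2=4$ for the second.
\end{example}

\begin{example}
Let $K(x)\sim(\log\log x)^{-\eta}$ if $a=2$, and $K(x)\sim(\log x)^{-\eta}$ if $a<2$, where $\eta>0$. By Theorem~\ref{T1}, \eqref{rate} holds if and only if $\eta>1$. In the Brownian case it holds in probability for every $\eta>0$, by Theorem~\ref{T2}.
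\end{example}

\section{Proofs of Lower Bounds}\label{lower}
Replacing $(\mu,f)$ by $(\mu/M,Mf)$, we assume from now on that $M=1$. The letters $c$ and $C$ denote positive constants, which may depend on the data and on fixed exponents. Whenever we apply the Borel--Cantelli lemma, $T$ runs through the powers of two. Put $D(x)=x/f(x)$ and $\zeta_H=\inf\{t\geq0:X(t)\geq H\}$. The drift in \eqref{sfde} is
\[
b(t)=h(t)+\int_{[0,t]}\mu(ds)f(X(t-s)),\qquad h(t)=\int_{(t,\tau]}\mu_1(ds)f(\psi(t-s)),
\]
where $h$ is nonnegative, bounded, and zero for $t\geq\tau$. Let
\[
A(t)=\int_0^tf(X(s))\,ds,\quad J(t)=\int_0^tb(s)\,ds,\quad N(t)=\int_0^tg(X(s-))\,dZ(s).
\]
Then $X=X(0)+J+N$, and
\begin{equation}\label{J}
J(t)=\int_0^th(s)\,ds+\int_0^t\mu([0,t-s])f(X(s))\,ds\leq C+A(t).
\end{equation}
By It\^o's formula, $\phi(X)$ has drift $\phi'(X)b+g(X)^a\LL\phi(X)$.

\begin{lemma}\label{basic}
\begin{enumerate}[(a)]
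\item For each $\epsilon>0$, almost surely $X^*(t)\leq A(t)^{1+\epsilon}$ for all large $t$.
\item $\E X(t\wedge\zeta_H)\leq CH$ for all $t\geq0$ and $H\geq1+X(0)$.
\item Almost surely, $t^{1-o(1)}\leq X^*(t)\leq t^{\rho_0+o(1)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) As $\inf f>0$, the function $A$ increases strictly to infinity. Until $A$ reaches $2^n$, the process $X$ is dominated by the nonnegative martingale $C+2^n+N$. So it exceeds $2^{(n-1)(1+\epsilon)}$ during this period with probability at most $C2^{-n\epsilon}$. Now apply the Borel--Cantelli lemma.

(b) This is clear if $a=2$. If $a<2$, then $X$ has at most one jump larger than $H$ in $[0,t\wedge\zeta_H]$. By the compensation formula, the expected sum of such jumps is $aH/(a-1)$ times their expected number. Hence $\E X(t\wedge\zeta_H)\leq2H+aH/(a-1)$.

(c) By (b), $\E J(\zeta_H)\leq CH$. Since $b\geq c$ after a fixed time, $\E\zeta_H\leq CH$. The lower bound follows from Markov's inequality and the Borel--Cantelli lemma. For $\beta<\beta'<1$, \eqref{J} and Jensen's inequality give $(\E A)'\leq C(1+\E A)^{\beta'}$. So $\E A(t)\leq C(1+t)^{1/(1-\beta')}$. In the same way we get $A(t)\leq t^{\rho_0+o(1)}$, and (a) gives the upper bound.
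\end{proof}

The next lemma says that, up to a boundary term, a delay can only help a concave function of the solution to increase.

\begin{lemma}\label{LK}
Let $0<r<p$, $r\neq1$ and $\theta=1-r$. There are $s_0>0$ and an adapted process $V$ on $[s_0,\infty)$, having the sign of $\theta$, such that
\begin{equation}\label{Vsize}
c(1+X(t))^\theta\leq|V(t)|\leq C(1+X(t))^\theta+C\int_{t-s_0}^t(1+X(u))^\theta\,du,
\end{equation}
and such that, with $b_\infty(t)=\int_{(s_0,t]}\mu(ds)f(X(t-s))$, the process
\[
V(t)-c\int_{s_0}^t(1+X)^{-r}\{f(X)+b_\infty\}\,du
\]
is a submartingale. If $r<1$, then for $H\geq1+X(0)$,
\begin{equation}\label{occ}
\E\int_{s_0}^{s_0\vee\zeta_H}(1+X)^{-r}\{f(X)+b_\infty\}\,du\leq CH^{1-r}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\varphi(x)=\inf_{y\geq x}f(y)$. This function is continuous, positive and nondecreasing, with $\varphi\leq f$ and $\varphi\sim f$. Since $\kappa G(r)<1$, we can choose $\kappa'>\kappa$ and $s_0$ with $\mu([0,s_0])>\kappa'G(r)$. For $x_0$ large,
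\[
g(x)^a(x_0+x)^{1-a}\leq\kappa'\varphi(x)\quad\text{for all }x\geq0.
\]
Let $\phi(x)=(x_0+x)^\theta/\theta$. Define $\Psi$ by $d\Psi=\phi'\,d\varphi$, with $\Psi(0)=0$ if $\theta>0$ and $\Psi(\infty)=0$ if $\theta<0$. Integration by parts and $\varphi(x)\leq C(1+x)$ give $0\leq\Psi/\phi\leq C$. Hence
\[
V(t)=\phi(X(t))+\int_{[0,s_0]}\mu(ds)\int_{t-s}^t\Psi(X(u))\,du
\]
has the sign of $\theta$ and obeys \eqref{Vsize}. As $\phi'$ decreases, $\Psi(y)-\Psi(x)\leq\phi'(x)(\varphi(y)-\varphi(x))$ for all $x,y\geq0$. That is,
\[
\phi'(x)\varphi(y)+\Psi(x)-\Psi(y)\geq\phi'(x)\varphi(x).
\]
Take $x=X(t)$ and $y=X(t-s)$, and integrate against $\mu$ over $[0,s_0]$. Together with \eqref{Lpower}, this shows that the drift of $V$ is at least
\[
\phi'(X)\big\{\big(\mu([0,s_0])-\kappa'G(r)\big)\varphi(X)+b_\infty\big\}.
\]
This proves the submartingale property. For \eqref{occ}, stop at $t\wedge\zeta_H$ on the event $\{\zeta_H>s_0\}$, and use \eqref{Vsize}, Jensen's inequality and Lemma~\ref{basic}(b).
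\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
By Lemma~\ref{basic}(c), only lower bounds are needed.

(a) Take $1<r<p$ in Lemma~\ref{LK}, so that $\theta<0$ and $|V|$ is a supermartingale. Let $u(t)=\E(1+X(t))^\theta$ and $w(t)=\E|V(t)|$. Fix $\epsilon>0$ and put $\xi=(1-\beta+\epsilon)/|\theta|$. Then $(1+x)^{-r}f(x)\geq c(1+x)^{\theta(1+\xi)}$, so Jensen's inequality gives $\int_T^\infty u^{1+\xi}\,dt\leq Cw(T)$. Since $w$ is nonincreasing, \eqref{Vsize} and H\"older's inequality yield, for $T\geq s_0$,
\[
2Tw(4T)\leq\int_{2T}^{4T}w\,dt\leq C\int_T^{4T}u\,dt\leq CT^{\xi/(1+\xi)}w(T)^{1/(1+\xi)}.
\]
Thus $z(T)=T^{1/\xi}w(T)$ obeys $z(4T)\leq Cz(T)^{1/(1+\xi)}$, and so it is bounded. The maximal inequality for $|V|$ now gives
\[
\Prob\Big(\inf_{t\geq T}X(t)\leq L\Big)\leq CL^{|\theta|}T^{-1/\xi},\qquad L\geq1.
\]
For $L=T^{1/(1-\beta+2\epsilon)}$ this is a negative power of $T$, and the Borel--Cantelli lemma applies.

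(b) Take $\beta<r<\min(p,1)$. The function $(1+x)^{-r}f(x)$ has negative index, so \eqref{occ} gives
\begin{equation}\label{low}
\E\,|\{t\in[s_0,\zeta_H]:X(t)\leq L\}|\leq C(H/L)^{1-r}D(L),\qquad L\geq1.
\end{equation}
Let $L=T^{\rho_0-\epsilon}$ and $H=T^{\rho_0+\epsilon'}$, where $0<\epsilon'(1-r)<\epsilon(r-\beta)$. The right-hand side is then $O(T^{1-c})$. Almost surely $\zeta_H>T$ for large $T$, by Lemma~\ref{basic}(c). Hence $|\{t\leq T:X(t)\leq L\}|=o(T)$ almost surely, by the Borel--Cantelli lemma.
\end{proof}

\begin{proposition}\label{lowerprop}
If $\mu$ has tail index $\alpha\in(0,\infty]$, then almost surely
\[
\liminf_{t\to\infty}\frac{\log X^*(t)}{\log t}\geq\rho_+,\qquad \liminf_{t\to\infty}\frac{\log(1+X(t))}{\log t}\geq\rho_-.
\]
\end{proposition}
\begin{proof}
If $p=0$ this follows from Lemma~\ref{basic}(c), so let $p>0$.

\emph{Step 1: the maximum.} Let $\chi\in[1,\rho_0]$ be the largest constant such that $X^*(t)\geq t^{\chi-o(1)}$ almost surely. By Lemma~\ref{basic}(a), also $A(t)\geq t^{\chi-o(1)}$. If $\chi>1+\alpha$, choose $0<v<\chi-1-\alpha$ and set
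\[
E_T=\Big\{A(T/2)\inf_{[T/2,4T]}k\geq T^v\Big\}\in\F_T.
\]
Almost surely $E_T$ occurs for all large $T$, and on $E_T$ we have $b\geq b_\infty\geq T^v$ throughout $[T,4T]$. If $\chi\leq1+\alpha$, set $v=0$ and $E_T=\Omega$.

Fix $0<r<q$ and $r/\beta<w<1$. Since $f(x)^w\geq c(1+x)^r$ and $\inf f>0$,
\[
(1+x)^{-r}(f(x)+y)\geq c(1+y)^{1-w},\qquad x,y\geq0.
\]
Restricting the integral in \eqref{occ} to $[T,2T]$, we obtain
\[
T^{1+v(1-w)}\,\Prob(E_T\cap\{\zeta_H>2T\})\leq CH^{1-r}.
\]
By the Borel--Cantelli lemma, $\chi\geq(1+v(1-w))/(1-r)$. Passing to the limit in $v$, $w$ and $r$ gives
\[
(1-q)\chi-(1-q/\beta)(\chi-1-\alpha)^+\geq1.
\]
The left-hand side is strictly increasing in $\chi$. By \eqref{rhos} and \eqref{identity}, it equals $1$ at $\chi=\rho_+$. Hence $\chi\geq\rho_+$.

\emph{Step 2: the floor.} We may suppose that $\rho_->0$. By \eqref{identity} and Step 1, any $v\in(0,\beta\rho_-)$ can be used in $E_T$. For small $\epsilon>0$ put
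\[
\ell=T^{v/\beta-\epsilon},\qquad\Theta=T^{\beta\epsilon/2},\qquad\lambda=\Theta/\ell,\qquad\Xi(t)=e^{-\lambda X(t)}.
\]
For $x\leq\ell$ and large $T$ we have $\lambda^{a-1}g(x)^a\leq C\Theta f(\ell)\leq T^v/2$, because $\kappa<\infty$. For $x>\ell$ we have
\[
\lambda^ag(x)^ae^{-\lambda x}\leq C(\lambda x)^ae^{-\lambda x}\leq Ce^{-\Theta/2}.
\]
So, on $E_T$, the drift of $\Xi$ on $[T,4T]$ is at most $-\frac12\lambda T^v\Xi+Ce^{-\Theta/2}$. Since $v<\beta\rho_0$, we have $\ell\leq T^{1+v}$, and therefore
\[
\E[\Xi(2T);E_T]\leq e^{-\lambda T^{1+v}/2}+CTe^{-\Theta/2}\leq CTe^{-\Theta/2}.
\]
On $E_T$, the process $\Xi(t)+C(4T-t)e^{-\Theta/2}$ is a nonnegative supermartingale on $[2T,4T]$. Hence
\[
\Prob\Big(E_T\cap\Big\{\inf_{[2T,4T]}X\leq\ell/4\Big\}\Big)\leq CTe^{-\Theta/4}.
\]
Apply the Borel--Cantelli lemma, and let $\epsilon\downarrow0$ and $v\uparrow\beta\rho_-$.
\end{proof}

\section{Proofs of Upper Bounds}\label{upper}
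Suppose that $0<p<1$. Choose a continuous, strictly increasing $\varphi\geq f$ with $\varphi\sim f$, such that $x/\varphi(x)$ is eventually increasing. In this section only, $D(x)$ denotes $x/\varphi(x)$. The lemmas below use nothing about $f$ and $g$ except that
\begin{equation}\label{only}
0\leq b(t)\leq h(t)+\int_{[0,t]}\mu(ds)\varphi(X(t-s)),\qquad g(x)^a\sim\kappa x^{a-1}\varphi(x).
\end{equation}
Fix $r\in(p,1)$ and let $\theta=1-r$. For a finite stopping time $\sigma$ and $t\geq\sigma$, define the drift inherited from the past by
\[
b^\sigma(t)=h(t)+\int_{(t-\sigma,t]}\mu(ds)\varphi(X(t-s)).
\]
It is known at time $\sigma$. By Fubini's theorem, $\int_\sigma^tb\leq\int_\sigma^tb^\sigma+\int_\sigma^t\varphi(X)$.

\begin{lemma}\label{step}
There are $\delta,c_0\in(0,1)$ and $\ell_0,C_0>0$ with the following property. Let $R\geq\max(X(\sigma),\ell_0)$ be $\F_\sigma$-measurable, and put $\sigma'=\sigma+\delta D(R)$. On the event $\{\int_\sigma^{\sigma'}b^\sigma\,dt\leq\delta^2R\}$,
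\[
\E[X(\sigma')^\theta\mid\F_\sigma]\leq(1-2c_0)R^\theta,\qquad \E\Big[\sup_{[\sigma,\sigma']}X^\theta\Bigm|\F_\sigma\Big]\leq C_0R^\theta.
\]
\end{lemma}
\begin{proof}
We work conditionally on $\F_\sigma$. Let $Y(u)=X(\sigma+uD(R))/R$ for $0\leq u\leq\delta$, and let $y=Y(0)\in[0,1]$. By scaling,
\[
dY=dI+g_R(Y(u-))\,d\widetilde Z,\qquad I(u)\leq\delta^2+\int_0^u\varphi_R(Y)\,du',
\]
where $\widetilde Z$ is a copy of $Z$, $I$ is continuous and nondecreasing with $I(0)=0$, and
\[
\varphi_R(x)=\frac{\varphi(Rx)}{\varphi(R)}\to x^\beta,\qquad g_R(x)^a=\frac{g(Rx)^a}{R^{a-1}\varphi(R)}\to\kappa x^{a-1+\beta}.
\]
The convergence is uniform on bounded sets as $R\to\infty$, and $\varphi_R(x)+g_R(x)\leq C(1+x)$. Let $\Delta=\sup_{u\leq\delta}|Y(u)-y|$ and fix $m\in(1,a)$. After localisation, \eqref{strong} gives
\[
\|\Delta\|_m\leq\delta^2+C\delta^{1/a}(2+\|\Delta\|_m).
\]
So $\|\Delta\|_m\leq C\delta^{1/a}$ for small $\delta$, which proves the second claim.

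Let $\phi(x)=x^\theta$ for $x\geq\frac12$, and continue $\phi$ to $[0,\frac12]$ by its second-order Taylor polynomial at $\frac12$. Then $\phi$ is $C^2$, increasing and concave, and $\phi(x)\geq x^\theta$. By It\^o's formula,
\[
\E\phi(Y(\delta))-\phi(y)=\E\int_0^\delta\phi'(Y)\,dI+\E\int_0^\delta g_R(Y)^a\LL\phi(Y)\,du.
\]
In what follows, $o(1)$ refers to $\delta\to0$ and $\ell_0\to\infty$, and is uniform in $y\in[0,1]$. The first integral is at most $\sup\phi'(Y)\,(\delta^2+\delta\sup\varphi_R(Y))$. As $\phi'$ is bounded and continuous, and $\|\Delta\|_m\to0$, its expectation is at most $\delta(\phi'(y)y^\beta+o(1))$. The second integrand is nonpositive, so we may discard the event $\{\Delta>\delta^{1/(2a)}\}$, which has probability $o(1)$. Since $\LL\phi$ is continuous, we obtain
\[
\E\phi(Y(\delta))\leq\phi(y)+\delta\big\{\phi'(y)y^\beta+\kappa y^{a-1+\beta}\LL\phi(y)+o(1)\big\}.
\]
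For $y\geq\frac12$ the braces equal $\theta y^{\beta-r}(1-\kappa G(r))+o(1)$, by \eqref{Lpower}, and $\kappa G(r)>1$. For $y<\frac12$ the right-hand side is at most $2^{-\theta}+C\delta$. In both cases it is at most $1-c\delta$, once $\delta$ is small and $\ell_0$ is large.
\end{proof}

We now build the discrete majorant. Fix $\eta\in(0,1)$ with $\eta^\theta(1+C_0)\leq c_0$. For large $\ell$, set $T_0=0$, $R_0=\ell$, and
\begin{gather*}
T_{n+1}=T_n+\delta D(R_n),\qquad S_n=R_n\vee\sup_{[T_n,T_{n+1}]}X,\\
R_{n+1}=X(T_{n+1})\vee\eta S_n\vee\Lambda_{n+1}.
\end{gather*}
The floors $\Lambda_n\geq\ell$ are $\F_{T_n}$-measurable, and will be chosen below. The $T_n$ are stopping times which increase to infinity. Call step $n$ \emph{admissible} if $\int_{T_n}^{T_{n+1}}b^{T_n}\,dt\leq\delta^2R_n$. For an admissible step, Lemma~\ref{step} gives
\begin{equation}\label{contract}
\E\big[R_{n+1}^\theta\ind_{\{R_{n+1}>\Lambda_{n+1}\}}\bigm|\F_{T_n}\big]\leq(1-c_0)R_n^\theta.
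\end{equation}

\begin{lemma}\label{adm}
\begin{enumerate}[(a)]
\item Let $\Lambda_n\equiv\ell$ and $\varrho>\beta/(1-\beta)$. There is $c_1>0$ such that, for large $\ell$ and any $T\in(0,\infty]$ with $\int(s\wedge T)^\varrho\mu(ds)\leq c_1\varphi(\ell)$, every step with $T_n\leq T$ is admissible.
\item Let $\mu$ have tail index $\alpha<\infty$, let $0<\alpha_1<\alpha$, and put
\[
Q_n=\sum_{j=1}^{n-1}R_j(T_n-T_j)^{-1-\alpha_1},\qquad\Lambda_n=\min\{x\geq\ell:\varphi(x)\geq Q_n\}.
\]
For large $\ell$, every step is admissible and $\Lambda_n\leq CR_{n-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The contribution of $h$ to $\int_{T_n}^{T_{n+1}}b^{T_n}\,dt$ is bounded. Since $R_{n-1}\leq S_{n-1}\leq R_n/\eta$, the values of $X$ on $[T_{n-1},T_n)$ contribute at most
\[
\varphi(R_n/\eta)\int_0^{D(R_n/\eta)}\mu([s,\infty))\,ds=o(R_n).
\]
For large $\ell$ these two contributions total at most $\delta^2R_n/2$. So it suffices to show that the \emph{remote drift}, which is the part of $b^{T_n}(t)$ due to the values of $X$ on $[0,T_{n-1})$, is at most $\delta\varphi(R_n)/2$ for all $t\geq T_n$. If $u\in[T_{j-1},T_j)$ with $1\leq j\leq n-1$, then
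\begin{equation}\label{gap}
X(u)\leq S_{j-1}\leq R_j/\eta,\qquad t-u\geq T_n-u\geq T_n-T_j\geq\delta D(R_j).
\end{equation}

(a) We have $\varphi(x/\eta)\leq CD(x)^\varrho$ for large $x$. So \eqref{gap} gives $\varphi(X(u))\leq C((t-u)\wedge T)^\varrho$. The remote drift is therefore at most $C\int(s\wedge T)^\varrho\mu(ds)$.

(b) The integral of $\varphi(X)$ over $[T_{j-1},T_j)$ is at most $\varphi(S_{j-1})D(S_{j-1})\leq R_j/\eta$. All the lags in \eqref{gap} are at least $\delta D(\ell)$, and $k(s)=o(s^{-1-\alpha_1})$. For large $\ell$, the remote drift is thus at most $\delta Q_n/2\leq\delta\varphi(R_n)/2$. Finally $Q_1=0$, and for $n\geq2$ and large $\ell$,
\[
Q_n\leq Q_{n-1}+R_{n-1}(\delta D(R_{n-1}))^{-1-\alpha_1}\leq2\varphi(R_{n-1}).
\]
Hence $\Lambda_n\leq CR_{n-1}$.
\end{proof}

The next lemma controls the feedback through the floor. For $\ell\leq H\leq\infty$ and $T<\infty$, let
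\[
\nu=\min\{n:T_n>T\text{ or }R_n>H\}.
\]
Note that $\nu\leq1+T/(\delta D(\ell))$.

\begin{lemma}\label{key}
Let $0<p<\beta$, and let $\mu$ have tail index $\alpha\in(0,\infty]$. Suppose that either
\begin{enumerate}[(a)]
\item $p<\alpha/(1+\alpha)$, $\ell$ is large, and $T$ and $H$ are arbitrary; or
\item $p\geq\alpha/(1+\alpha)$, $\ell=T^{\rho_-+\epsilon}$ and $H=T^{\rho_++\epsilon}$, where $\epsilon>0$ is fixed and $T$ is large.
\end{enumerate}
If $r$ is close enough to $p$, then the floors can be chosen so that
\begin{equation}\label{keyest}
\E\sum_{n=0}^{\nu}R_n^\theta\leq C\ell^\theta\Big(1+\frac T{D(\ell)}\Big).
\end{equation}
\end{lemma}
\begin{proof}
Use the floors of Lemma~\ref{adm}(a) if $\alpha=\infty$, and those of Lemma~\ref{adm}(b) otherwise. Every step is admissible, and each $R_n^\theta$ is integrable, by induction. Summing \eqref{contract} over $n<\nu$ gives
\begin{equation}\label{summed}
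c_0\,\E\sum_{n=0}^\nu R_n^\theta\leq\ell^\theta+\E\sum_{n=1}^\nu R_n^\theta\ind_{\{R_n=\Lambda_n\}}.
\end{equation}
The terms on the right with $R_n=\ell$ contribute at most $\nu\ell^\theta$. This settles the case $\alpha=\infty$. For $\alpha<\infty$, it remains to absorb the sum $\Sigma$ of the terms with $R_n=\Lambda_n>\ell$. For these, $\varphi(R_n)=Q_n$, and $D(R_n)\leq C(T_n-T_{n-1})$ by Lemma~\ref{adm}(b).

\emph{Step 1: a pathwise bound.} Choose $\omega\in(0,1)$ with
\[
(1+\alpha_1)\omega>1,\qquad d:=r-\beta(1-\omega)>0,
\]
and let $0<\epsilon_1<d$. The function $x^{-r}\varphi(x)^{1-\omega}$ has index $-d$, and $x\mapsto x^\omega$ is subadditive. So each term of $\Sigma$ obeys
\begin{align*}
R_n^\theta&=D(R_n)\,R_n^{-r}\varphi(R_n)^{1-\omega}\,Q_n^\omega\\
&\leq C\ell^{-d+\epsilon_1}(T_n-T_{n-1})\sum_{j=1}^{n-1}R_j^\omega(T_n-T_j)^{-(1+\alpha_1)\omega}.
\end{align*}
Treating $n=j+1$ separately and comparing the other terms with an integral, we have
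\[
\sum_{n>j}(T_n-T_{n-1})(T_n-T_j)^{-(1+\alpha_1)\omega}\leq CD(R_j)^{1-(1+\alpha_1)\omega}.
\]
The function $x^\omega D(x)^{1-(1+\alpha_1)\omega}$ has index $\theta+d'$, where $d'=d-\alpha_1(1-\beta)\omega$. Since $\ell\leq R_j\leq H$ for $j<\nu$,
\begin{equation}\label{Sigma}
\Sigma\leq C\Big(\ell^{-d+\epsilon_1}\sup_{\ell\leq x\leq H}x^{d'+\epsilon_1}\Big)\sum_{j<\nu}R_j^\theta.
\end{equation}

\emph{Step 2: the choice of parameters.} Put
\[
\omega_0=\max\Big(\frac1{1+\alpha},1-\frac p\beta\Big),\quad d_0=p-\beta(1-\omega_0),\quad d_0'=d_0-\alpha(1-\beta)\omega_0.
\]
Taking $\omega$ slightly above $\omega_0$, and then $r$ near $p$ and $\alpha_1$ near $\alpha$, we can meet the conditions of Step 1 with $(d,d')$ as close as we like to $(d_0,d_0')$. If $\omega_0=1-p/\beta$, then $d_0=0$ and $d_0'<0$. If $\omega_0=1/(1+\alpha)$, then
\[
d_0=p-\frac{\alpha\beta}{1+\alpha},\qquad d_0'=p-\frac\alpha{1+\alpha}.
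\]
In case (a) we therefore have $d_0'<0$. For a suitable choice of parameters, the bracket in \eqref{Sigma} then tends to zero as $\ell\to\infty$, uniformly in $H$.

In case (b) we have $\omega_0=1/(1+\alpha)$ and $0\leq d_0'<d_0$. By \eqref{rhos},
\[
\rho_-=\rho_0(1+\alpha)d_0'/p,\qquad\rho_+=\rho_0(1+\alpha)d_0/p.
\]
Hence
\[
d_0'(\rho_++\epsilon)-d_0(\rho_-+\epsilon)=-\epsilon(d_0-d_0')<0.
\]
For a suitable choice of parameters, the bracket then tends to zero as $T\to\infty$. In both cases $\E\Sigma$ is absorbed by the left-hand side of \eqref{summed}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T4} and \ref{T5}]
Proposition~\ref{lowerprop} gives all the lower bounds in Theorem~\ref{T4}. With Theorem~\ref{T3}(a), it gives $X(t)\to\infty$ for $p>p_c$. Lemma~\ref{basic}(c) shows that $X$ is always unbounded, and completes Theorem~\ref{T4}(a) for $p\geq\beta$. The remaining assertions are proved in four steps.

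\emph{Step 1: $0<p<\beta$.} Fix $0<\epsilon<\rho_0-\rho_-$, and let $\ell=T^{\rho_-+\epsilon}$ and $H=T^{\rho_++\epsilon}$. Then $D(\ell)\leq T$ for large $T$. Take $r\in(p,\beta)$ close to $p$. By Lemma~\ref{key},
\[
\Prob(R_\nu>H)\leq T^{1+(\beta-r)(\rho_-+\epsilon)-(1-r)(\rho_++\epsilon)+o(1)}.
\]
At $r=p$ the exponent equals $-(1-\beta)\epsilon+o(1)$, by \eqref{rhos}. So it is negative for $r$ near $p$. Almost surely, for all large dyadic $T$, we then have $R_\nu\leq H$. This implies $T_\nu>T$ and $X^*(T)\leq H/\eta$, and proves Theorem~\ref{T4}(a).

Next, $D(x)x^{-\theta}$ has index $r-\beta<0$. For $L\geq\ell$ it follows that
\[
|\{t\leq T_\nu:X(t)>L\}|\leq\sum_{n<\nu}D(S_n)\ind_{\{S_n>L\}}\leq C\frac{D(L)}{L^\theta}\sum_{n\leq\nu}R_n^\theta.
\]
Hence, by \eqref{keyest}, whenever $T\geq D(\ell)$,
\begin{equation}\label{high}
\E\,|\{t\leq T_\nu:X(t)>L\}|\leq CT\,\frac{D(L)L^{-\theta}}{D(\ell)\ell^{-\theta}}.
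\end{equation}
For $L=\ell T^\epsilon$ this is $O(T^{1-c})$. The Borel--Cantelli lemma now proves Theorem~\ref{T4}(c), which implies Theorem~\ref{T4}(b) in this range.

If also $p<\alpha/(1+\alpha)$, we may keep $\ell$ fixed and take $H=\infty$, so that $T_\nu>T$. Divide \eqref{high} by $T$ and let $T\to\infty$. Fatou's lemma gives $\Prob(X(t)\to\infty)\leq CD(L)L^{-\theta}$. Letting $L\to\infty$ shows that $\liminf X(t)<\infty$ almost surely.

\emph{Step 2: $0<p<1$ and $\alpha>\beta/(1-\beta)$.} Take $\Lambda_n\equiv\ell$. Given a bounded stopping index $n_0$, let $n_1$ be the first $n>n_0$ with $R_n=\ell$ or $T_n>T$. If the steps with $T_n\leq T$ are admissible, then summing \eqref{contract} gives
\begin{equation}\label{return}
c_0\,\E\Big[\sum_{n_0\leq n<n_1}R_n^\theta\Bigm|\F_{T_{n_0}}\Big]\leq R_{n_0}^\theta\quad\text{on }\{T_{n_0}\leq T\}.
\end{equation}
In the present case $\mu$ has a moment of some order $\varrho>\beta/(1-\beta)$. By Lemma~\ref{adm}(a), all steps are admissible for a large fixed $\ell$. Let $T\to\infty$ in \eqref{return}, with $n_0$ deterministic. Every term of the sum is at least $\ell^\theta$, so almost surely $R_n=\ell$ for some $n>n_0$. Thus $X(T_n)\leq\ell$ infinitely often. This proves recurrence, and also Theorem~\ref{T4}(b), since here $\rho_-=0$.

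\emph{Step 3: $\beta\leq p<1$ and $\alpha\leq\beta/(1-\beta)$.} Now $\rho_-=\rho_0-\alpha/\beta$. Fix $\epsilon>0$ with $\rho_-+\epsilon<(1-\epsilon)\rho_0$, and take $\Lambda_n\equiv\ell=T^{\rho_-+\epsilon}$. For $\varrho$ slightly above $\beta\rho_0$,
\[
\int(s\wedge T)^\varrho\mu(ds)\leq T^{\varrho-\alpha+o(1)}=o(\varphi(\ell)).
\]
So for large $T$ the steps with $T_n\leq T$ are admissible. Let $n_0$ be the first index with $T_n\geq T^{1-\epsilon}$. By induction, $R_n\leq\ell\vee X^*(T_n)$. Applying Lemma~\ref{basic}(c) first to $R_{n_0-1}$ and then to $R_{n_0}$, we find that almost surely
\[
T_{n_0}\leq T^{1-\epsilon+o(1)},\qquad R_{n_0}\leq T^{(1-\epsilon)\rho_0+o(1)}.
\]
Put $\bar R=T^{(1-\epsilon/2)\rho_0}$. By \eqref{return}, $\sum_{n_0\leq n<n_1}R_n^\theta\leq\bar R^\theta$ with probability tending to one. The function $D(x)x^{-\theta}$ now has index $r-\beta>0$. On this event, therefore,
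\[
T_{n_1}-T_{n_0}\leq\sum_{n_0\leq n<n_1}D(R_n)\leq CD(\bar R)=T^{1-\epsilon/2+o(1)}.
\]
So with probability tending to one, $T_{n_1}\leq T$, and hence $X(T_{n_1})\leq R_{n_1}=\ell$. Almost surely this occurs for infinitely many dyadic $T$. Since $T_{n_1}\geq T^{1-\epsilon}$, the lower limit in Theorem~\ref{T4}(b) is at most $(\rho_-+\epsilon)/(1-\epsilon)$. Let $\epsilon\downarrow0$.

\emph{Step 4: $p=0$.} Given $\kappa_1<\infty$, we can choose $\varphi\geq f$, with the regularity required above, such that $\varphi(x)\sim g(x)^a/(\kappa_1x^{a-1})$. Its index is $\beta_1=a\gamma-a+1\in[\beta,1)$, and \eqref{only} holds with $\kappa_1$ in place of $\kappa$. For large $\kappa_1$, the corresponding $p_1$ is less than both $\beta_1$ and $\alpha/(1+\alpha)$. Step 1 used only \eqref{only}. It gives recurrence, the typical exponent $0$, and $X^*(t)\leq t^{1/(1-p_1)+o(1)}$. Let $\kappa_1\to\infty$.
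\end{proof}

\section{Proofs of Results on the Deterministic Rate}\label{ratesproofs}
We return to the notation $D(x)=x/f(x)$.

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $y=F^{-1}$. As $F$ and $y$ are regularly varying, \eqref{rate} is equivalent to $X\sim y$. As $K$ is regularly varying, \eqref{test} is equivalent to $\sum K(2^n)<\infty$ if $a<2$, and to $\sum e^{-\epsilon/K(2^n)}<\infty$ for all $\epsilon>0$ if $a=2$. By \eqref{J}, for each $s_0>0$,
\[
|A(t)-J(t)|\leq C+\mu((s_0,\infty))A(t)+s_0\sup_{s\leq t}f(X(s)).
\]
Since $f$ is sublinear, it follows that
\begin{equation}\label{AJ}
J\sim A\quad\text{whenever }X^*=O(A).
\end{equation}

\emph{Step 1: sufficiency.} Write $z_n=\zeta_{2^n}$. These times are finite and tend to infinity. For a large constant $\lambda$, let
\[
\sigma_n=(z_n+\lambda D(2^n))\wedge\inf\{t\geq z_n:X(t)\notin(2^{n-1},2^{n+1})\}.
\]
Then $\int_{z_n}^{\sigma_n}g(X)^a\,dt\leq C\lambda K(2^n)2^{an}$. We use \eqref{weak} if $a<2$, and the exponential martingale inequality if $a=2$. The Borel--Cantelli lemma then gives
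\[
\sup_{z_n\leq t\leq\sigma_n}|N(t)-N(z_n)|=o(2^n)\quad\text{almost surely}.
\]
As $b\geq0$, for large $n$ the solution does not exit through $2^{n-1}$ by time $\sigma_n$. Moreover, $b\geq cf(2^n)$ on $[z_n+s_0,\sigma_n)$ for a fixed $s_0$. If $\lambda$ is large, the solution therefore reaches $2^{n+1}$ by time $\sigma_n$, so that $\sigma_n=z_{n+1}$.

For large $n$ and $t\in[z_n,z_{n+1})$, we now have $X(t)\geq2^{n-1}$ and $N(t)=o(2^n)$. Thus $X\sim J$. Since $J$ is nondecreasing, \eqref{J} and \eqref{AJ} give $X\sim A$. Hence $A'=f(X)\sim f(A)$, and $F(X(t))\sim F(A(t))\sim t$.

\emph{Step 2: necessity.} Suppose that \eqref{test} fails, and work on the event $\{X\sim y\}$. There $A(t)\sim\int_0^tf(y)\,ds\sim y(t)$. So $J\sim y$ by \eqref{AJ}, and $N=o(y)$.

If $a<2$, the jumps of $N$ are then $o(y)$. Since $g(X(t-))\sim g(y(t))$, only finitely many jumps of $Z$ at large times $t$ exceed $y(t)/g(y(t))$. But these jumps form a Poisson process whose total intensity is a multiple of
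\[
\int^\infty\Big(\frac{g(y(t))}{y(t)}\Big)^adt=\int^\infty K(x)\,\frac{dx}x=\infty.
\]
So the event has probability zero.

If $a=2$, the index of $K$ must be nonnegative. Then $v(t)=\int_0^tg(y)^2\,ds$ tends to infinity, and $\langle N\rangle\sim2v$ on the event. Write $N=W(\langle N\rangle)$, with $W$ a Brownian motion on an extension of the probability space \cite[Chapter V]{RY}. On the event, $\sup_{u\leq v(t)}|W(u)|=o(y(t))$. With $v_n=v(F(2^n))$, this gives $W(v_{n+1})-W(v_n)=o(2^n)$. These increments are independent and Gaussian, with variances
\[
\int_{2^n}^{2^{n+1}}xK(x)\,dx\geq c4^nK(2^n).
\]
The $n$th exceeds $\epsilon2^n$ with probability at least $ce^{-C\epsilon^2/K(2^n)}$. For small $\epsilon$ these probabilities are not summable. By the second Borel--Cantelli lemma, the event has probability zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
For large $T$, choose $R$ with $D(R)=T$, and put $Y_T(u)=X(uT)/R$. Let $f_R(x)=f(Rx)/f(R)$ and $g_R(x)^2=g(Rx)^2/(Rf(R))$. Uniformly on bounded sets,
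\[
f_R(x)\to x^\beta,\qquad g_R(x)^2\to\kappa x^{1+\beta},\qquad\frac{F(Rx)}T\to\frac{x^{1-\beta}}{1-\beta},
\]
and $f_R(x)+g_R(x)\leq C(1+x)$. By \eqref{J},
\[
Y_T(u)=e_T(u)+\int_0^uf_R(Y_T)\,dv+N_T(u),\qquad\langle N_T\rangle(u)=2\int_0^ug_R(Y_T)^2\,dv,
\]
where $N_T$ is a continuous martingale and
\[
-\sup_{v\leq u}f_R(Y_T(v))\int_0^u\mu((Tv,\infty))\,dv\leq e_T(u)\leq C/R.
\]
The Burkholder--Davis--Gundy and Gronwall inequalities bound all moments of $\sup_{v\leq u}Y_T(v)$, uniformly in large $T$. So $e_T\to0$ locally uniformly in probability, and $(Y_T)$ is tight. Any limit point $Y\geq0$ starts at zero, and $Y-\int Y^\beta\,du$ is a continuous martingale with bracket $2\kappa\int Y^{1+\beta}\,du$.

Apply It\^o's formula to $(Y+\epsilon)^{1-\beta}$. The drift is bounded uniformly in $\epsilon$, and we may let $\epsilon\downarrow0$ by dominated convergence. For $U=Y^{1-\beta}/(1-\beta)$, we find that
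\[
U(u)-(1-\beta\kappa)\int_0^u\ind_{\{U>0\}}\,dv
\]
is a continuous local martingale with bracket $2\kappa(1-\beta)\int_0^uU\,dv$. If $\beta\kappa\geq1$, then $U$ is a nonnegative supermartingale started at zero, and so vanishes.

If $\beta\kappa<1$, then $p>\beta$. Apply \eqref{low} with $H=\lambda R$ and $L=\epsilon R$. By lower semicontinuity, for each $u_0>0$,
\[
\E\Big[|\{u\leq u_0:Y(u)<\epsilon\}|\,;\ \sup_{[0,u_0]}Y<\lambda\Big]\leq C\lambda^{1-r}\epsilon^{r-\beta}.
\]
Letting $\epsilon\downarrow0$, and then $\lambda\to\infty$, shows that $Y$ spends no time at zero. Thus $U$ is a weak solution of
\[
dU=(1-\beta\kappa)\,du+\sqrt{2\kappa(1-\beta)U}\,dW,\qquad U(0)=0.
\]
If $\kappa=0$ then $U(1)=1$. Otherwise $U$ is a multiple of a squared Bessel process, and $U(1)$ has the stated gamma law \cite[Chapter XI]{RY}. In every case the law of $U(1)$ is the same for all limit points, and $F(X(T))/T$ converges to it.
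\end{proof}

\end{document}
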